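\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bK}{{\bf K}}
\newcommand{\re}{\mathop{\rm Re}}

\title{Sector dependent renormalization in Light Front Dynamics at every order of the Fock space truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fock sector dependent renormalization scheme of Mathiot, Karmanov and Smirnov has been solved in low truncations and conjectured to cancel the divergences in all of them. We prove this for the scalar Yukawa model in $3+1$ dimensions without antinucleons, for physical coupling $g<\mu/3$, where $\mu$ is the boson mass. The renormalization conditions have a unique solution at every order $N$, and the Pauli-Villars mass $\mu_1$ can be sent to infinity uniformly in $N$. The scheme also converges to a solution of the untruncated theory. The error of the electromagnetic form factor is at most $3[(3g/\mu)^{2N}+\mu/\mu_1]$ at every space-like momentum transfer. We show that no Fock truncation can approach the state vector faster than geometrically.
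\end{abstract}

\section{INTRODUCTION}

A Hamiltonian description of hadrons must deal with states containing arbitrarily many constituents. In Light-Front Dynamics (LFD) \cite{bpp,cdkm}, practical calculations keep the Fock sectors with at most $N$ particles. This truncation separates loops from the counterterms which should cancel them. Perry, Harindranath and Wilson \cite{phw} therefore proposed counterterms that depend on the sector. Mathiot, Karmanov and Smirnov \cite{mks} turned this idea into a recursive scheme, now called Fock Sector Dependent Renormalization (FSDR). They solved it for QED at $N=2$ and obtained the charge renormalization required by the Ward identity.

Two questions decide whether the scheme is a controlled approximation. Does it remove the divergences for every $N$, as conjectured in \cite{kms08}? Do its results converge when $N\to\infty$? We answer both positively, with error bounds, for the scalar Yukawa model in an explicit range of weak couplings. We use the equations and the on-shell renormalization conditions of the existing numerical work, with no further cut-off.

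The evidence so far comes from low orders. The Yukawa model with a spin-$1/2$ fermion was solved for $N=3$ in \cite{kms10,kms12}. The scalar model was solved for $N=3$ in \cite{kms08,klsv} and for $N=4$ in \cite{lkmv}, where stability with respect to $\mu_1$ and $N$ was observed numerically. Convergence in two dimensions was studied numerically in \cite{uch}. Ref.~\cite{klsv} notes that a mathematical proof of the cancellation is missing, and we know of none since.

\section{EQUATION OF MOTION AND RENORMALIZATION CONDITIONS}\label{eom}

We consider a scalar nucleon $\chi$ of mass $m$, coupled through $\chi^\dagger\chi\varphi$ to a boson of mass $\mu_0=\mu$, with $0<\mu\le m$. Antinucleons are excluded, as in \cite{klsv,lkmv}. The regulator is a Pauli-Villars (PV) boson of mass $\mu_1>\mu$.

A boson is labelled by $k=(\bk,x,j)$: its transverse momentum, its longitudinal momentum fraction and its type $j=0,1$. For a set $S$ of $n=|S|$ bosons we write
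\[
X=\sum_{k\in S}x<1,\qquad \bK=\sum_{k\in S}\bk,\qquad
\Omega=\sum_{k\in S}w_k,\qquad w_k=\frac{\bk^2+\mu_j^2}{x}\ .
\]
If $s$ is the squared invariant mass of these bosons and the nucleon, the energy denominator is
\begin{equation}\label{D}
D(S)=(1-X)(s-m^2)=\bK^2+m^2X+(1-X)\Omega\ .
\end{equation}
The integration measures, always restricted to $X<1$, are
\begin{equation}\label{meas}
\int dk=\sum_{j=0,1}\zeta^j\int\frac{d^2k\,dx}{16\pi^3x}\ ,\qquad
\int dS=\sum_{n\ge1}\frac1{n!}\int dk_1\cdots dk_n\ ,
\end{equation}
with $\zeta=-1$ for the PV theory.

In the presence of spectators $S_0$, we describe $S$ by the set $S'$ of relative variables $x_i'=x_i/(1-X_0)$, $\bk_i'=\bk_i+x_i'\bK_0$. This change preserves the measure. Substitution in (\ref{D}) gives
\begin{equation}\label{spect}
D(S_0\cup S)=D_z(S'),\qquad z=D(S_0),\qquad D_z(S)\equiv D(S)+(1-X)z\ .
\end{equation}
For one boson with relative variables $(\bq,\xi)$ this reads
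\begin{equation}\label{one}
D_z=\frac{\bq^2+\Delta_j(\xi)}{\xi}+(1-\xi)z,\qquad
\Delta_j(\xi)=m^2\xi^2+(1-\xi)\mu_j^2\ .
\end{equation}

We write the vertex functions at order $N$ as $\Gamma_{n+1}=\sqrt{Z_N}\,D(S)\,u(S)$, with $u(\emptyset)=1$ and $u(S)=0$ for $n\ge N$. A superscript, $u^{(N)}$, is added when needed. With $l=N-|S|$, the eigenvalue equation at the physical mass $m$ is
\begin{equation}\label{eq}
(D-\delta m_l^2)\,u=A^+u+Au\ ,
\end{equation}
\[
(A^+u)(S)=\sum_{k\in S}\bar g_{l+1}(\xi)\,u(S\setminus k),\qquad
(Au)(S)=\int dk\ \bar g_l(\xi)\,u(S\cup k)\ .
\]
Here $\xi$ is the relative fraction of the boson $k$, the other bosons being spectators. The $\bar g_l$ are the amputated bare coupling constants of \cite{mks}. We set $\bar g_l=\delta m_l^2=0$ for $l\le1$, and $Z_1=1$. The sum over $j$ in $Au$ is taken before the integration. By a solution we mean one for which the $\bar g_l$ are bounded and $D^{1/4}u$, $D^{-1/4}Au$ are square integrable for $n\ge1$.

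The one-body probability $Z_N$ and the electromagnetic form factor are given by
\begin{align}
Z_N^{-1}&=1+\int dS\,(1-X)\,u(S)^2\ ,\label{norm}\\
F_N(Q^2)&=Z_N\Big[1+\int dS\,(1-X)\,u(S)\,u(S_Q)\Big]\ ,\label{ff}
\end{align}
where $S_Q$ is obtained from $S$ by $\bk_i\to\bk_i-x_i{\bf Q}$. The parameters with $l<N$ are inherited from the lower truncations. Eq.(\ref{eq}) for $S=\emptyset$ fixes $\delta m_N^2$. The coupling $\bar g_N$ is fixed by the value of the physical ($j=0$) two-body vertex on the energy shell \cite{klsv,lkmv}:
\begin{equation}\label{rc}
\Gamma_2\big(\bk^2=-\Delta_0(x),\,x\big)=g\sqrt{Z_{N-1}}\ .
\end{equation}
Square roots are principal values. Condition (\ref{rc}) requires an analytic continuation in $\bk$. It is imposed either at one point $x^*\in(0,1)$, with constant $\bar g_N$ \cite{kms10}, or for all $x\in(0,1)$, with $\bar g_N$ a function of $x$ \cite{kms12,klsv,lkmv}. Everything below applies to both versions.

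Let $0<g<\mu/3$ and $\rho=(3g/\mu)^2$. We shall prove the following four statements.\\

{\it i) Existence.} For every $N\ge2$ and $\mu_1>\mu$, Eqs.(\ref{eq}), (\ref{norm}) and (\ref{rc}) have exactly one solution. It is real, with $|Z_N-1|\le1/7$ and $0.7g\le\bar g_N\le1.4g$. The mass counterterm is
\begin{equation}\label{dm}
\delta m_N^2=r_N-\frac1{16\pi^2}\int_0^1d\xi\ \bar g_N(\xi)^2\,
\ln\frac{\Delta_1(\xi)}{\Delta_0(\xi)}\ ,
\end{equation}
where $|r_N|\le\mu^2/200$.\\

{\it ii) Convergence.} The limits $\mu_1\to\infty$ and $N\to\infty$ of $F_N,Z_N,r_N,\bar g_N,u^{(N)}$ exist, each uniformly in the other parameter. The double limits $F,Z,r,\bar g,u$ solve the untruncated renormalized equations, with sector independent parameters and no regulator. For all $Q^2\ge0$ and all $x$,
\begin{align}
|F_N(Q^2)-F(Q^2)|&\le3\,(\rho^N+\mu/\mu_1)\ ,\label{eF}\\
|\bar g_N(x)-\bar g(x)|&\le\mu\,(\rho^{N-1/2}+\mu/\mu_1)\ ,\label{eg}\\
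\|u^{(N)}-u\|&\le\rho^{N/2}+\mu/\mu_1\ .\label{eu}
\end{align}
The norm in (\ref{eu}) is the $L^2$ norm over configurations of physical bosons. The bound (\ref{eF}) holds also for $Z_N$ and $r_N/\mu^2$.\\

{\it iii) External fields.} The bare coupling of an external boson has the same limit as $\bar g_N$ and also obeys (\ref{eg}). The bare electric charge equals the physical one for every $N$.\\

{\it iv) High sectors.} With $\alpha=g^2/16\pi m^2$, the probability $I_{n+1}$ of finding $n\ge1$ bosons in the limiting state satisfies
\begin{equation}\label{tail}
\tfrac67\,(\alpha/5000)^n\le I_{n+1}\le\rho^n\ .
\end{equation}

From now on we use units in which $\mu=1$.

\section{COUNTERTERMS AND ESTIMATES IN AN ARBITRARY SECTOR}\label{ct}

We first cancel the divergence inside the equation of motion. Define propagators which sum the nested one-boson loops:
\[
P_l(z)^{-1}=z+\Pi_l(z)=z-\delta m_l^2-\int dk\ \bar g_l^2\,P_{l-1}(D_z(k))\ ,
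\]
so that $\Pi_l=0$ for $l\le1$. We add and subtract $1/D_z$ under the integral and take (\ref{dm}) as the definition of $r_l$. This gives
\begin{align}
\Pi_l(z)&=\sigma_l(z)-R_l(z)-r_l\ ,\label{Pi}\\
\sigma_l(z)&=\frac1{16\pi^2}\sum_j\zeta^j\int_0^1d\xi\ \bar g_l^2\,
\ln\Big(1+\frac{\xi(1-\xi)z}{\Delta_j(\xi)}\Big)\ ,\nonumber\\
R_l(z)&=\int dk\ \bar g_l^2\Big[P_{l-1}(D_z(k))-\frac1{D_z(k)}\Big]\ .\nonumber
\end{align}

Let $P$ denote multiplication by $P_l(D(S))$, and put $v=u-PA^+u$ for $S\ne\emptyset$. In $APA^+u$, the term in which the emitted boson is reabsorbed is the loop contained in $P_l^{-1}$. The remaining terms form the exchange operator
\[
(Tu)(S)=\int dk\ \bar g_l(\xi)\,P_{l-1}(D(S\cup k))
\sum_{k'\in S}\bar g_l(\xi')\,u\big((S\cup k)\setminus k'\big)\ .
\]
Eq.(\ref{eq}) is therefore equivalent to
\begin{equation}\label{sys}
u=PA^+u+v,\qquad v=P(Av+Tu)\qquad(S\ne\emptyset),
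\end{equation}
together with $\Pi_N(0)=(Av)(\emptyset)$. This type of splitting, and the weighted Cauchy-Schwarz inequalities below, follow the treatment of Nelson-type Hamiltonians by Lampart and Schmidt \cite{ls}; see also \cite{ms}.

Eqs.(\ref{Pi}) and (\ref{sys}) no longer rely on a cancellation between physical and PV bosons. We use them, with (\ref{norm}) and (\ref{rc}), to define the scheme for complex parameters
\begin{equation}\label{poly}
|g|<1/3,\qquad|\zeta|<\mu_1\ .
\end{equation}
The PV theory is at $\zeta=-1$. At $\zeta=0$ the physical components obey equations that do not contain $\mu_1$. These are the equations without regulator meant in {\it ii)}.

We now need estimates that are uniform in the number of bosons. The difficulty is that $D$ need not grow with this number, because of the factor $1-X$ in (\ref{D}). Let $E(S)$ be the expression (\ref{D}) with $m$ replaced by $1$. Since $\Omega\ge1/X$, we have
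\[
1\le E\le D\le m^2E\qquad(S\ne\emptyset).
\]
Let $|dk|$ and $|dS|$ be the positive measures (\ref{meas}) with $\zeta=\mu_1$, and let $\|\cdot\|$ be the norm of $L^2(|dS|)$. Put $c=1/16\pi$, so that $c<1/50$, $\sqrt{2c}<1/5$ and $\sqrt{3c}<1/4$.\\

{\it a) Two integrals.} For any $S$, Eq.(\ref{one}) gives $E'\equiv E(S\cup k)=(\bq^2+B)/\xi$, where
\[
B=\xi(1-\xi)E(S)+\xi^2+(1-\xi)\mu_j^2\ .
\]
From $B\ge(1-\xi)\mu_j^2$ and $\int_0^1\sqrt{\xi/(1-\xi)}\,d\xi=\pi/2$ we obtain
\begin{equation}\label{i1}
\int\frac{|dk|}{E'^{3/2}}=\sum_j\frac{\mu_j}{8\pi^2}\int_0^1d\xi\,\sqrt{\xi/B}\le2c\ .
\end{equation}
Next, $(1-X)\Omega\le E$ implies $\Omega/w_k\le\xi E/(\bk^2+\mu_j^2)$. Since $\bq$ is a translate of $\bk$, the Cauchy-Schwarz inequality gives
\[
\int\frac{d^2k}{(\bk^2+\mu_j^2)(\bq^2+B)}\le\frac{\pi}{\mu_j\sqrt B}\ .
\]
Using now $B\ge\xi(1-\xi)E$, we find
\begin{equation}\label{i2}
\Omega(S)\int\frac{|dk|}{w_kE'}\le\sum_j\frac{E}{16\pi^2}\int_0^1\frac{\xi\,d\xi}{\sqrt B}\le c\sqrt{E(S)}\ .
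\end{equation}

{\it b) Operator bounds.} Let $a^+,a,t$ be the operators $A^+,A,T$ without truncation, with unit couplings, with $1/E$ in place of $P$, and with the measure $|dk|$. On functions of non-empty sets,
\begin{equation}\label{op}
\|E^{-3/4}a^+E^{-1/4}\|=\|E^{-1/4}aE^{-3/4}\|\le\sqrt{3c},\qquad
\|E^{-1/4}tE^{-1/4}\|\le c\ .
\end{equation}
Indeed, $|a^+f(S)|^2\le\Omega(S)\sum_{k\in S}|f(S\setminus k)|^2/w_k$. Hence, by (\ref{i1}), (\ref{i2}) and $E,E'\ge1$,
\[
\|E^{-3/4}a^+f\|^2\le\int|dS|\,|f(S)|^2\int\frac{|dk|}{E'^{3/2}}
\Big(1+\frac{\Omega(S)}{w_k}\Big)\le3c\,\|E^{1/4}f\|^2\ .
\]
The operator $a$ is the adjoint of $a^+$. For $t$ and $f_1,f_2\ge0$ we have, with $S_0$ allowed to be empty,
\[
\langle f_1,tf_2\rangle=\int|dS_0||dk||dk'|\,
\frac{f_1(S_0\cup k')\,f_2(S_0\cup k)}{E(S_0\cup k\cup k')}\ .
\]
We apply the Cauchy-Schwarz inequality with weight $w_{k'}/w_k$ on $f_1^2$ and its inverse on $f_2^2$. In the first factor, the sum of $w_{k'}$ over $k'\in S=S_0\cup k'$ is $\Omega(S)$. By (\ref{i2}), the square of this factor is at most $c\|E^{1/4}f_1\|^2$. The second factor is treated in the same way, which proves (\ref{op}).\\

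{\it c) Propagators.} Put $\varepsilon=1/200$ and assume that, up to the order considered,
\begin{equation}\label{hyp}
|\bar g_l|\le1/2,\qquad|r_l|\le\varepsilon\ .
\end{equation}
We claim that $\Pi_l$ is analytic for $\re z>-1/2$, and that
\begin{equation}\label{Pb}
|\Pi_l(z)|\le3\varepsilon|z|^{1/2}\le\frac{|z|}5,\qquad
|P_l(z)|\le\frac5{4|z|}\qquad(\re z\ge1/2).
\end{equation}
This is trivial for $l=1$. If it holds for $l-1$, then $|P_{l-1}(z)-1/z|\le4\varepsilon|z|^{-3/2}$ for $\re z\ge1/2$. For $\re z>-1/2$ we have $\re D_z\ge E/2\ge1/2$. Thus $R_l$ is analytic there, as is $\sigma_l$, and (\ref{i1}) gives
\begin{equation}\label{Rb}
|R_l(z)|\le\tfrac14\cdot4\varepsilon\cdot2^{3/2}\cdot2c<\varepsilon/8\ .
\end{equation}
This bound does not involve $r_l$. For $\re y\ge0$ we have
\[
|\ln(1+y)|\le\int_0^{|y|}\frac{d\lambda}{\sqrt{1+\lambda^2}}\le\sqrt{2|y|}\ .
\]
In $\sigma_l$ the argument obeys $|y|\le|z|/\mu_j^2$, so that $|\sigma_l(z)|\le\sqrt{2|z|}/32\pi^2<\varepsilon|z|^{1/2}$ for $\re z\ge1/2$. Therefore $|\Pi_l|\le\varepsilon|z|^{1/2}+9\varepsilon/8$, which implies (\ref{Pb}).

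\section{THE SCALAR YUKAWA MODEL FOR ARBITRARY N}

We proceed by induction on $N$, for all parameters in (\ref{poly}). We assume that the orders $l<N$ have been solved, that they satisfy (\ref{hyp}) and $|Z_l-1|\le1/7$, and that they are analytic in $(g,\zeta)$. In the first two subsections, $\bar g_N$ is any function with $|\bar g_N|\le1/2$.

\subsection{Construction of the state vector}\label{state}

Iterating (\ref{sys}) expresses $u(S)$ as a sum of {\it reduced diagrams}. Such a diagram is a sequence of emissions and absorptions which starts from the bare nucleon, never returns to it, and ends at $S$. No boson is absorbed at the vertex immediately following its emission. Each vertex carries a factor $\bar g$ and is followed by a factor $P$. The diagrams which end with an absorption sum to $v$.

Suppose that the argument of every propagator has real part at least $E/2$. By (\ref{Pb}), each vertex with its propagator is then bounded by $5/(4E)$. The sums of the absolute values of the diagrams for $u$ and $v$ are thus bounded by the iterative solution of
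\[
U=\tfrac54E^{-1}a^+(1_\emptyset+U)+V,\qquad
V=\tfrac54E^{-1}aV+\tfrac{25}{16}E^{-1}tU\ ,
\]
where $1_\emptyset$ is the bare nucleon state. Let $y_1=\|E^{1/4}U\|$ and $y_2=\|E^{3/4}V\|$. By (\ref{i1}) and (\ref{op}), one iteration produces norms $y_1',y_2'$ with
\begin{equation}\label{iter}
y_1'\le\tfrac14+\tfrac5{16}y_1+y_2,\qquad y_2'\le\tfrac5{16}y_2+\tfrac1{32}y_1\ .
\end{equation}
These inequalities preserve $y_1\le2/5$, $y_2\le1/55$. Starting from zero, monotone convergence gives
\begin{equation}\label{U}
\|U\|\le\|E^{1/4}U\|\le2/5,\qquad\|E^{3/4}V\|\le1/55\ .
\end{equation}
The series therefore converges absolutely and solves (\ref{sys}), with bounds independent of $N$ and $\mu_1$.

By (\ref{eq}), $v=P[(\Pi_l+\delta m_l^2)u+Au]$. The integrability conditions of Section \ref{eom} are thus equivalent to the finiteness of $\|E^{1/4}u\|$ and $\|E^{3/4}v\|$. For the difference of two solutions, these norms obey (\ref{iter}) with $y_i'=y_i$ and without the term $1/4$, so they vanish. The solution is unique.

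The coupling $\bar g_N$ occurs only at the first vertex. Hence $u(S)$ is linear in it for $S\ne\emptyset$. We write $u[h]$ for the solution with an arbitrary bounded function $h$ at that vertex. It satisfies $|u[h]|\le2\|h\|_\infty U$.

The same construction with $D_z$ in place of $D$ defines $u_z$ and $v_z$ for $\re z>-1/2$. The sum of the closed reduced diagrams is $\Sigma_N(z)=(Av_z)(\emptyset)$. It is analytic in $z$, and
\begin{equation}\label{Sb}
|\Sigma_N(z)|\le\tfrac12\sqrt{2c}\,\|E^{3/4}V\|\le1/550\ .
\end{equation}
The full inverse propagator is $W_N(z)=z+\Pi_N(z)-\Sigma_N(z)$. The equation for $S=\emptyset$ is $W_N(0)=0$, that is,
\begin{equation}\label{r}
r_N=-R_N(0)-\Sigma_N(0)\ .
\end{equation}

We shall also use the identity
\begin{equation}\label{ZW}
W_N'(0)=1+\int dS\,(1-X)\,u^2=Z_N^{-1}\ ,
\end{equation}
known from \cite{kms10}. It holds for general $\zeta$, as we now check. Joining two diagrams along $S$ gives a closed diagram with one marked nucleon line, which carries $(1-X)P_l^2$. This diagram is reduced unless the marked line lies directly between the emission and the absorption of one boson. In that case we remove the loop, mark the resulting line, and repeat. We end with a unique marked reduced diagram, or with the empty diagram.

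Differentiation of (\ref{Pi}) gives
\[
\Pi_l'(z)=\int dk\ \bar g_l^2\,(1-x)\,\big[(1+\Pi_{l-1}')P_{l-1}^2\big](D_z(k))\ .
\]
Summing over the removed loops thus turns the marked line into $(1-X)(1+\Pi_l')P_l^2=-\partial_zP_l(D_z)$. The non-empty diagrams add up to $-\Sigma_N'(0)$, and the empty one gives $\Pi_N'(0)$. The rearrangement is allowed by (\ref{U}), and (\ref{ZW}) follows.

\subsection{Continuation to the energy shell}\label{shell}

Consider a diagram which ends with a single physical boson $k$, and put $z=D(k)$. We cut it at the emission of $k$, and again at the first moment when $k$ is alone in flight. By (\ref{spect}), the part after the second cut is a chain of closed diagrams of order $N-1$. These chains form a convergent geometric series with sum $1/W_{N-1}(z)$. The part between the cuts, read backwards, is a reduced diagram of order $N-1$. Hence
\begin{align}
u^{(N)}(k)&=\frac{\bar g_N(x)+\Lambda_N(k)}{W_{N-1}(z)}\ ,\label{fact}\\
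\Lambda_N(k)&=\int_{X<1-x}dS\ u_z^{(N-1)}(S')\ \bar g_{N-|S|}\Big(\frac{x}{1-X}\Big)\,u^{(N)}(S)\ ,\label{Lam}
\end{align}
where $S'$ is taken relative to the spectator $k$. By (\ref{U}) these expressions converge absolutely for every real $k$. They give the pointwise values of $\Gamma_2$ used in (\ref{rc}).

We must continue (\ref{Lam}) to imaginary $\bk$, with a bound which remains uniform as $x\to1$. In the spirit of the majorization of Feynman graphs \cite{sym}, we choose a convenient routing of $\bk$ in each diagram. Put $\theta=1/(2m)$ and, for the bosons of $S$, substitute
\[
\bk_i={\bf p}_i-\theta x_i'\bk,\qquad\bk_i'={\bf p}_i+(1-\theta)x_i'\bk\ .
\]
We make the second substitution also for the internal bosons of $u_z^{(N-1)}$. The internal bosons of $u^{(N)}$ are left unchanged. For real $\bk$ this is a change of variables. We now keep the integration variables real and let $\bk$ move in the tube
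\[
|{\rm Im}\,\bk|^2<\min\{m^2,\ \Delta_0(x)+x/2\}\ .
\]
In this tube $\re z>-1/2$. It contains the on-shell point, because $\Delta_0(x)<m^2$ for $0<x<1$.

If the transverse momenta of a configuration have imaginary parts ${\bf b}_i$, then
\[
\re D=D_{\rm real}-\Big|\sum_i{\bf b}_i\Big|^2-(1-X)\sum_i\frac{{\bf b}_i^2}{x_i}\ .
\]
Here $D_{\rm real}$, and below also $E$ and $\Omega$, are evaluated at the real parts.

In any intermediate state of $u^{(N)}$ we have $\sum_i|{\bf b}_i|\le\theta m=1/2$. The subtracted terms are then at most $1/4+(1-X)\Omega/4\le E/2$, so that $\re D\ge E/2$.

In any intermediate state of $u_z^{(N-1)}$ we have ${\bf b}_i=x_i'{\bf b}$ with $|{\bf b}|\le m-1/2$. The subtracted terms equal $X'{\bf b}^2$. Since $m^2-{\bf b}^2\ge3/4$, we obtain
\[
\re D_z\ge E-X'/4-(1-X')/2\ge E/2\ .
\]

Both wave functions in (\ref{Lam}) are therefore bounded by $U$, taken at the real parts of their arguments. The Cauchy-Schwarz inequality gives
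\begin{equation}\label{Lb}
|\Lambda_N(k)|\le\tfrac12\cdot2\|\bar g_N\|_\infty\|U\|^2\le\tfrac4{25}\|\bar g_N\|_\infty\ .
\end{equation}
The integrands are analytic and their absolute integrals are uniformly bounded. By Cauchy's formula and Fubini's theorem, $\Lambda_N$ is analytic in the tube. It is the required continuation. For real parameters it is even in $\bk$ and real for real $\bk$, hence also real on the energy shell.

\subsection{Recursion for the amputated bare coupling constant}

Write the on-shell value of $\Lambda_N$ as $(L_N\bar g_N)(x)$. By (\ref{Lb}), $L_N$ is a linear operator on bounded functions, of norm at most $4/25$. It depends only on the lower orders. In the version with a fixed point $x^*$, we evaluate at $x^*$ and let $L_N$ act on constants. Define
\[
h_N=(1+L_N)^{-1}1,\qquad J_N=\int dS\,(1-X)\,u[h_N]^2\ .
\]
Then $\|h_N-1\|_\infty\le4/21<1/5$ and $|J_N|\le(2\cdot\frac{25}{21}\cdot\frac25)^2<1$.

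By (\ref{fact}) and by (\ref{ZW}) at order $N-1$, condition (\ref{rc}) reads
\begin{equation}\label{rc2}
\sqrt{Z_N}\sqrt{Z_{N-1}}\ (1+L_N)\,\bar g_N=g\ .
\end{equation}
It forces $\bar g_N$ to be proportional to $h_N$. Inserting this in (\ref{norm}), we find the only possible solution:
\begin{equation}\label{rec}
Z_N=1-\frac{g^2J_N}{Z_{N-1}}\ ,\qquad
\bar g_N=\frac{g\,h_N}{\sqrt{Z_N}\sqrt{Z_{N-1}}}\ .
\end{equation}
For $N=2$ we have $L_2=0$, so that $Z_2=1-g^2J_2$ and $\bar g_2^2=g^2/(1-g^2J_2)$. These are the scalar counterparts of the formulas of \cite{mks}.

From (\ref{rec}), (\ref{r}), (\ref{Rb}) and (\ref{Sb}) we get in succession
\begin{align*}
|Z_N-1|&\le\tfrac19\cdot\tfrac76<\tfrac17\ ,\\
|\bar g_N|&\le\tfrac65\cdot\tfrac76\,|g|=1.4|g|<\tfrac12\ ,\\
|r_N|&\le\varepsilon/8+1/550<\varepsilon\ .
\end{align*}
The new quantities are analytic in $(g,\zeta)$, because all the series and integrals defining them are dominated uniformly in (\ref{poly}). This closes the induction. For $g>0$ and real $\zeta$ everything is real, and $\bar g_N\ge\frac45\cdot\frac78\,g=0.7g$. Taking $\zeta=-1$ proves {\it i)}.

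\subsection{Convergence of the state vector and of the form factor}

We write $f=O(g^p)$ when the analytic function $f$ vanishes at $g=0$ to order at least $p$. For $p\ge0$, Schwarz's lemma then gives
\begin{equation}\label{schw}
|f(g)|\le|3g|^p\sup|f|\ .
\end{equation}
In particular, orders of vanishing are preserved by the dominated sums and integrals above. Let $\nabla f_N=f_{N+1}-f_N$. We claim that
\begin{equation}\label{ord}
\begin{split}
&\nabla\bar g_N=O(g^{2N-1}),\qquad\nabla u^{(N)}(S)=O(g^{2N-n}),\\
&\nabla Z_N,\ \nabla r_N,\ \nabla\Pi_N=O(g^{2N})\ ,
\end{split}
\end{equation}
where $n=|S|$ and the complex momenta of Section \ref{shell} are allowed. For $N=1$ this follows from (\ref{rec}) and $r_2=0$. Assume it for all orders below $N$.

Take a diagram ending with $n$ bosons, whose largest intermediate state has $M$ bosons. It has $\nu\ge2M-n$ vertices, each of them $O(g)$. Every vertex after the first carries $\bar g_{N-i}$ with $1\le i\le M-1$. Every propagator is $P_{N-i}$ with $1\le i\le M$. Replacing one of these factors by its change under $N\to N+1$ raises the power of $g$ by at least $2(N-M)$. This remains true for $M\ge N$, where it says nothing. With a fixed function $h=O(1)$ at the first vertex, we obtain
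\[
u^{(N)}[h](S)=O(g^{n-1}),\qquad\nabla u^{(N)}[h](S)=O(g^{2N-n-1})\ .
\]

In $L_Nh$, the three factors of (\ref{Lam}) have orders $n$, $1$ and $n-1$. Their changes have orders $2N-2-n$, $2N-2n-1$ and $2N-n-1$. Hence $\nabla L_N=O(g^{2N-2})$, and the same order follows for $\nabla h_N$ and $\nabla J_N$. Eq.(\ref{rec}) now gives the claims for $Z_N$ and $\bar g_N$, and then for $u^{(N)}=u^{(N)}[\bar g_N]$.

The counting by $2(N-M)$ thus extends to the vertices $\bar g_N$. Applied to closed diagrams, for which $\nu\ge2M$, it gives $\nabla\Sigma_N=O(g^{2N})$. The definitions of $\sigma_N$ and $R_N$ show that their changes have this order too. With (\ref{r}) and (\ref{Pi}), this completes the proof of (\ref{ord}).

Since $u(S)=O(g^n)$, it follows that $\nabla F_N=O(g^{2N})$, and that $\nabla u^{(N)}(S)=O(g^N)$ for every $n$. By telescoping, the same orders hold for the difference between any truncation $N'>N$ and the truncation $N$. Throughout (\ref{poly}) we have $|F_N|\le\frac87(1+\frac4{25})<\frac43$, $|\bar g_N|\le\frac12$ and $|u^{(N)}|\le U$. Eq.(\ref{schw}) therefore yields
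\begin{equation}\label{cN}
\begin{split}
&|F_{N'}-F_N|\le\tfrac83|3g|^{2N},\qquad|\bar g_{N'}-\bar g_N|\le|3g|^{2N-1},\\
&|u^{(N')}-u^{(N)}|\le2U\,|3g|^N\ .
\end{split}
\end{equation}
The first bound holds for $Z_N$ and $r_N$ as well, and $\Pi_N(z)$ converges for the same reason.

All these quantities thus have limits as $N\to\infty$, uniformly in $\zeta$ and $\mu_1$. In a given diagram, each $\bar g_{N-i}$ and each $P_{N-i}$ tends to a limit independent of $i$. By dominated convergence, the limits satisfy (\ref{Pi}), (\ref{sys}), (\ref{r}), (\ref{norm}) and (\ref{rc2}) with all sector indices dropped. These are the equations of the untruncated theory.

The regulator is removed by a second use of Schwarz's lemma, now in the disc $|\zeta|<\mu_1$. For any of the quantities above,
\begin{equation}\label{cz}
|f(\zeta=-1)-f(\zeta=0)|\le\frac{2\sup|f|}{\mu_1}\ .
\end{equation}
For physical components, $f(\zeta=0)$ does not depend on $\mu_1$. The limit $\mu_1\to\infty$ therefore exists at each $N$, uniformly in $N$, and the logarithm in (\ref{dm}) is the only divergence. Adding (\ref{cz}) to (\ref{cN}), taken at $\zeta=0$ and $N'\to\infty$, gives (\ref{eF})--(\ref{eu}). This proves {\it ii)}.

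\subsection{Bare coupling constants of external fields}

An external boson does not count in the number of constituents. Following \cite{mks}, its bare coupling $g_{0,N}$ is defined with both nucleon states at order $N$:
\[
Z_N\Big[g_{0,N}+\int_{X<1-x}dS\ u^{(N)}(S')\,g_{0,N-|S|}\,u^{(N)}(S)\Big]=g\ ,
\]
at the same on-shell point as in (\ref{rc}). Ref.~\cite{mks} states without proof that the external and amputated couplings coincide for infinite $N$.

The bounds of Section \ref{shell} apply to this integral. They give inductively $|g_{0,N}|\le\frac76\cdot\frac13+\frac4{25}\cdot\frac12<\frac12$ and $g_{0,N}=O(g)$. We divide by $Z_N$ and subtract the limiting form $\bar g+\Lambda=g/Z$ of (\ref{rc2}), at the same $\zeta$.

By (\ref{ord}), the differences in $Z$ and in the wave functions contribute $O(g^{2N+1})$. If $g_{0,l}-\bar g=O(g^{2l+1})$ for $l<N$, the differences in the couplings contribute $O(g^{2(N-n)+1}g^{2n})$, which is the same order. By induction, $g_{0,N}-\bar g=O(g^{2N+1})$ for all $N$. Eqs.(\ref{schw}) and (\ref{cz}) then show that $g_{0,N}$ obeys (\ref{eg}).

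For an external photon at $Q^2=0$, the condition is $\sum_{n=0}^{N-1}e_{0,N-n}I^{(N)}_{n+1}=e$. The sector norms $I^{(N)}_{n+1}$ sum to one, and $I_1^{(N)}=Z_N\ne0$. Hence $e_{0,N}=e$ by induction, as assumed in (\ref{ff}). This last argument is the usual one in FSDR \cite{mks,kms08}; what we add is the existence of the states to which it applies. This proves {\it iii)}.

\subsection{Weight of the high Fock sectors}

Take $\zeta=0$, $N=\infty$ and $g>0$. The upper bound in (\ref{tail}) follows from $|u(S)|\le(3g)^nU(S)$ and (\ref{U}).

For the lower bound, note that $\bar g\ge0.7g$ and, by (\ref{Pb}), $P(D)\ge5/(6D)$. All reduced diagrams are thus positive, and each vertex with its propagator exceeds $g/(2D)$. We keep only the $n!$ diagrams without absorption. We bound $u^2$ from below by the sum of their squares, which cancels the factor $1/n!$ in the measure.

In the relative variables of the successive emissions, $1-X=\prod_i(1-\xi_i)$. We restrict each emission to $\xi_i\ge1/2$ and $\bq_i^2\le m^2$. By (\ref{one}), the successive denominators obey $D_i\le D_{i-1}/2+4m^2$, with $D_0=0$. They therefore never exceed $8m^2$. Each emission contributes at least
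\[
\frac{g^2}{256m^4}\,\frac{m^2}{16\pi^2}\int_{1/2}^1\frac{1-\xi}{\xi}\,d\xi
=\frac{\ln2-1/2}{256\pi}\,\alpha>\frac{\alpha}{5000}\ .
\]
With $Z\ge6/7$, this proves {\it iv)}.

Any vector with at most $N$ particles lies at a distance at least $\sqrt{I_{N+1}}$ from the normalized limiting state. Whatever counterterms are used, the geometric decrease in (\ref{eu}) can thus be improved only in its ratio. This differs from the Nelson model with a cut-off, where the $n$-boson probability is at most a constant times $C^n/n!$ \cite{betz}. On the light front, a nucleon which keeps losing longitudinal momentum can go on radiating without moving further off its mass shell.

\section{CONCLUDING REMARKS AND PERSPECTIVES}

For the scalar Yukawa model with $g<\mu/3$, we have shown that FSDR has a unique solution at every order, leaves no divergence uncancelled, and converges geometrically to the untruncated theory. The regulator and the truncation can be removed in either order. As a by-product, the renormalized perturbation series of the limiting form factor converges for $|g|<\mu/3$, and the $N$-body truncation reproduces it through order $g^{2N-2}$.

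The result has two limitations.\\

{\it i)} The range of couplings is small. For $m=0.94$~GeV and $\mu=0.14$~GeV it corresponds to $\alpha\lesssim5\times10^{-5}$, whereas the numerical solutions of \cite{lkmv} reach $\alpha\approx2$. Our constants are not optimized. Some restriction is unavoidable, since the low truncations already become singular near $\alpha=2.2$ and $\alpha=2.6$ \cite{lkmv}. Convergence at couplings of order one remains open.\\

{\it ii)} The proof uses the super-renormalizability of the model and the absence of antinucleons. For the latter reason, the $x$-dependent version of the scheme need not have a constant limit $\bar g$, and we do not claim that the two versions define the same theory. The conjecture of \cite{kms08} remains open for spin-$1/2$ fermions. There the one-body probability found in \cite{mks} becomes negative at large cut-off for any non-zero coupling, so the statement would have to take a different form.\\

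The estimates of Section \ref{ct} concern one nucleon line in the presence of arbitrary spectator bosons. A natural next step is to extend them to two-nucleon bound states, where the same counterterms enter.

\end{document}
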